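\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{\sc Remark}

\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Cogrowth of subideals in free Lie algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahturin and Olshanskii proved that a nonzero subideal of a free Lie algebra of finite rank $m\ge 2$ has exponentially negligible cogrowth. We give a short proof, valid over any field, which also yields an explicit bound: if an $\ell$-subideal contains an element with leading word $u$, then its cogrowth does not exceed the growth of the set of words avoiding $u^\ell$. We also reprove their companion theorem on the growth of finitely generated subalgebras. Neither proof uses the freeness of subalgebras.
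\end{abstract}

\section{Introduction}\label{sINT}

By the classical formula of Witt, the homogeneous component of degree $n$ in a free Lie algebra of rank $m\ge 2$ has dimension asymptotic to $m^n/n$. One can measure a subalgebra by asking how much of this growth it contains and how much it leaves out.

Throughout, $L=L(X)$ is the free Lie algebra over an arbitrary field, with a fixed free basis $X$ of finite cardinality $m\ge 2$. We write $L^{(n)}$ for the space of elements of degree at most $n$. The \textit{growth} and the \textit{cogrowth} of a subspace $H\subset L$ are the functions
\begin{displaymath}
g_H(n)=\dim (H\cap L^{(n)}),\qquad g_{L/H}(n)=\dim L^{(n)}/(H\cap L^{(n)}).
\end{displaymath}
Such a function is called \textit{exponentially negligible} if it is bounded by $C(m-\ve)^n$ for some $C>0$ and $\ve\in(0,1)$. Equivalently, its ratio to $g_L(n)$ tends to zero at least exponentially fast. (This bound is what the proofs in \cite{BO} establish under that name. They do not address the existence of $\lim\sqrt[n]{g_{L/H}(n)}$ for a general subideal $H$, and neither do we.)

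\medskip

Bahturin and Olshanskii \cite[Theorems 1 and 2]{BO} showed that finitely generated subalgebras and subideals lie at opposite ends of this scale. The easier of their two results is the following.

\begin{Theorem}\label{t1}
Every proper finitely generated subalgebra of $L$ has exponentially negligible growth.
\end{Theorem}

Their proof depends on Shirshov's theorem that irreducible subsets of $L$ are independent. Shaqaqha \cite{Sha} later carried it over to color Lie algebras.

Our main concern is the harder result. A subalgebra $S$ is an \textit{$\ell$-subideal} of $L$, where $\ell\ge 1$, if there is a chain
\begin{equation}\label{eChain}
L=S_0\triangleright S_1\triangleright\ldots\triangleright S_\ell=S
\end{equation}
in which each $S_{i+1}$ is an ideal of $S_i$. A \textit{subideal} is an $\ell$-subideal for some $\ell$. The first sentence of the next theorem is \cite[Theorem 2]{BO}. The rest is a refinement supplied by our proof; leading words are defined in Section \ref{sP}.

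\begin{Theorem}\label{t2}
Every nonzero subideal of $L$ has exponentially negligible cogrowth. More precisely, let an $\ell$-subideal $S$ contain a nonzero element $w$ of degree $d$ with leading word $u$. Then $g_{L/S}(n)$ is at most the number of words in $X$ of length $\le n$ that have no subword $u^\ell$. In particular, with $k=\ell d$,
\begin{equation}\label{eBound}
g_{L/S}(n)\le (n+1)\,m^{k}\,(m^{k}-1)^{n/k}.
\end{equation}
\end{Theorem}

The corresponding statement about subnormal subgroups of free groups is false, as Olshanskii showed in \cite{O}.

\medskip

The only earlier proof known to us is the original one. It first treats the case where $w$ is a free generator. To reach this case, it passes to associated graded subalgebras and then applies Lazard elimination repeatedly, until $w$ becomes a free generator of a subalgebra of finite codimension. That subalgebra has infinite rank in general. One must therefore count words with a forbidden subword in an infinite graded alphabet, under additional conditions on the alphabet, and check that these conditions survive every elimination \cite[Sections 4 and 5]{BO}.

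We make $w$ a generator in a single step, by \textit{adjoining a new letter $y$ and the relation $y=w$}. For a suitable order on words, the relation removes every word containing $u$, and the chain (\ref{eChain}) removes every word containing $y^\ell$. Substituting $u$ for $y$ in the remaining words gives distinct words in $X$ that avoid $u^\ell$. The alphabet has just $m+1$ letters, and neither $w$ nor $S$ needs to be homogeneous.

Two ideas are taken from \cite{BO}. One is the passage to the free associative algebra, used there for ideals. The other is the link between $\ell$-subideals and the $\ell$-th power of the greatest letter: our Lemma \ref{lBlocks} is an associative version of the first lemma of \cite[Section 5]{BO}, and we prove it directly. Adjoining a generator is an ordinary Tietze transformation, and reduction by leading words is the standard device of Gr\"obner--Shirshov theory (see \cite{Be}).

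Section \ref{sP} recalls the two textbook theorems that we use. Theorem \ref{t1} is proved in Section \ref{sFG}. The proof of Theorem \ref{t2}, in Sections \ref{sW} and \ref{sCS}, is independent of that section.

\section{Preliminaries}\label{sP}

Let $W(X)$ be the free monoid on $X$, and let $A=A(X)$ be the free associative algebra, with linear basis $W(X)$. We regard $L$ as the Lie subalgebra of $A$ generated by $X$ under the bracket $[f,g]=fg-gf$. The span of the words of length at most $n$ is denoted by $A^{(n)}$, so that $L^{(n)}=L\cap A^{(n)}$.

\subsection{Left ideals generated by subalgebras}\label{ssPBW}

The algebra $A$ is the universal enveloping algebra of $L$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, if $E$ is a linearly ordered basis of $L$, then the products $e_1\cdots e_r$, where $r\ge 0$ and $e_1\le\ldots\le e_r$ are in $E$, form a basis of $A$ (see \cite[Chapter 0]{R}).

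Given a subalgebra $H$ of $L$, take any basis $E$ of $L$ containing a basis of $H$, and order it so that the elements of $H$ come last. Let $M$ and $N$ be the sets of ordered products, including the empty one, of elements of $E\setminus H$ and of $E\cap H$, respectively. Thus the products $ab$, with $a\in M$ and $b\in N$, form a basis of $A$. The following consequence is standard.

\begin{Lemma}\label{lPBW}
The products $ab$ with $b\ne 1$ form a basis of the left ideal $AH$. In particular, $L\cap AH=H$.
\end{Lemma}

\begin{proof}
The set $N$ spans the associative subalgebra $U$ generated by $1$ and $H$, and $N\setminus\{1\}$ spans $UH$. Since $A$ is spanned by $MU$, the left ideal $AH$ is spanned by $MUH$. This proves the first claim. The second follows because the elements of $E\setminus H$ are among the basis products with $b=1$.
\end{proof}

\subsection{Leading words of Lie elements}\label{ssLW}

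Fix a linear order on $X$, and compare words first by length and then lexicographically. The \textit{leading word} $\bar f$ of a nonzero element $f\in A$ is the greatest word occurring in $f$.

A nonempty word $u$ is a \textit{Lyndon--Shirshov word} if $u>qp$ whenever $u=pq$ with $p$ and $q$ nonempty. By the basis theorem of Shirshov \cite{S} and Chen, Fox and Lyndon \cite{CFL}, the algebra $L$ has a linear basis whose leading words are pairwise distinct Lyndon--Shirshov words. (See also \cite[Section 5.1]{R}, where the opposite order is used.) We need only one well-known consequence.

\begin{Lemma}\label{lOverlap}
Let $u$ be the leading word of a nonzero element of $L$. Then two different occurrences of $u$ in a word never overlap.
\end{Lemma}

\begin{proof}
By the basis theorem, $u$ is a Lyndon--Shirshov word. An overlap would give $u=pq=rp$ with $p,q,r$ nonempty. Then $pq=u>pr$ implies $q>r$, while $rp=u>qp$ implies $r>q$, a contradiction.
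\end{proof}

\section{Growth of finitely generated subalgebras}\label{sFG}

We prove Theorem \ref{t1} by counting two bases of the left ideal $AH$. The second basis comes from the usual reduction in one-sided ideals of $A$ (see Lewin \cite{Le}). The identity (\ref{eSeries}) obtained in this way is a form of Petrogradsky's Schreier formula \cite{P}.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $H$ be a proper finitely generated subalgebra of $L$. For every word that is the leading word of an element of $L$, choose one such element, taking it from $H$ if possible. The chosen elements form a basis $E$ of $L$, and $E\cap H\cap L^{(n)}$ is a basis of $H\cap L^{(n)}$ for each $n$. Define $M$ and $N$ as in Subsection \ref{ssPBW}, and put
\begin{displaymath}
M(t)=\sum_{a\in M}t^{\deg a},\qquad N(t)=\sum_{b\in N}t^{\deg b}.
\end{displaymath}
The top homogeneous components of the elements of $E$ also form a basis of $L$. By the PBW theorem for that basis, the top components of the products $ab$ are linearly independent. Hence the products $ab$ of degree $\le n$ form a basis of $A^{(n)}$. By Lemma \ref{lPBW}, those among them with $b\ne 1$ form a basis of $AH\cap A^{(n)}$.

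The left ideal $AH$ has finitely many nonzero generators $f_1,\ldots,f_s$, for instance the generators of $H$. If $\bar f_i=v\bar f_j$ for some $i\ne j$ and some word $v$, subtract a scalar multiple of $vf_j$ from $f_i$ to cancel its leading word, and discard the result if it is zero. After finitely many steps, no $\bar f_j$ is a suffix of another $\bar f_i$. Now the elements $vf_i$, where $v\in W(X)$, span $AH$ and have distinct leading words. So those of degree $\le n$ form a second basis of $AH\cap A^{(n)}$.

Put $D(t)=\sum_i t^{\deg f_i}$. Counting the bases of $A$ and of $AH$ by degree gives
\begin{displaymath}
M(t)N(t)=\frac{1}{1-mt},\qquad M(t)(N(t)-1)=\frac{D(t)}{1-mt},
\end{displaymath}
and therefore
\begin{equation}\label{eSeries}
M(t)=\frac{1-D(t)}{1-mt},\qquad N(t)=\frac{1}{1-D(t)}.
\end{equation}
For large $n$, the coefficient of $t^n$ in $M(t)$ is thus $m^n(1-D(1/m))$. The set $M$ is infinite because $H\ne L$, so $D(1/m)<1$. Since $D$ is a polynomial, $D(\rho)<1$ for some $\rho\in(1/m,1)$. Then $N(\rho)=\sum_{j\ge 0}D(\rho)^j$ is finite. As $E\cap H\subset N$, we get $g_H(n)\le N(\rho)\rho^{-n}$, where $\rho^{-1}<m$.
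\end{proof}

\section{Words with one additional letter}\label{sW}

In this section and the next, we fix a chain (\ref{eChain}) and a nonzero element $w\in S$ of degree $d$, with leading word $u$.

Let $Y=X\sqcup\{y\}$. The letters of $X$ have degree $1$, and we give $y$ degree $d$. We order $W(Y)$ by the following rules, applied in turn.
\begin{enumerate}
\item[(a)] A word of greater degree is greater.
\item[(b)] If the degrees are equal, the word with \textit{fewer} letters $y$ is greater.
\item[(c)] If the numbers of letters $y$ are also equal, then the words have the same length. They are compared lexicographically, with $y$ \textit{greater} than every letter of $X$.
\end{enumerate}
This extends the order on $W(X)$. Every word has finitely many predecessors, and $p<q$ implies $apb<aqb$. So the leading words of nonzero elements of $A(Y)$ satisfy $\overline{fg}=\bar f\,\bar g$. By rule (b), the leading word of $w-y$ is $u$.

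Let $\pi:A(Y)\to A$ be the homomorphism that fixes $X$ and sends $y$ to $w$. Put $P_i=\pi^{-1}(S_i)$. Then $X\subset P_0$, every $P_i$ contains $y$, and $[P_{i+1},P_i]\subset P_{i+1}$.

Call a word an \textit{$i$-block} if it is the leading word of an element of $P_i$ and begins with $y^ix$ for some $x\in X$.

\begin{Lemma}\label{lBlocks}
For $0\le i\le\ell$, every word $y^iv$, where $v\in W(Y)$, is a product of $i$-blocks and letters $y$.
\end{Lemma}

\begin{proof}
For $i=0$ this holds because the letters of $X$ are $0$-blocks. Suppose that $i<\ell$ and that $y^iv$ has been factored as required. Put one more factor $y$ in front, and cut the product before each factor equal to $y$. This splits $y^{i+1}v$ into pieces $yb_1\cdots b_r$, where $r\ge 0$ and the $b_j$ are $i$-blocks.

It remains to show that a piece with $r\ge 1$ is an $(i+1)$-block. This follows by induction on $r$ from the following claim: \textit{if $c$ is either $y$ or an $(i+1)$-block, and $b$ is an $i$-block, then $cb$ is an $(i+1)$-block.}

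Write $c=\bar f$ and $b=\bar g$, with $f\in P_{i+1}$ and $g\in P_i$. The word $cb$ begins with $y^{i+1}x$ and the word $bc$ begins with $y^ix'$, for some $x,x'\in X$. The two words are rearrangements of each other, so $cb>bc$ by rule (c). Hence $cb$ is the leading word of $fg-gf\in P_{i+1}$, and the claim is proved.
\end{proof}

Call a word in $Y$ \textit{reduced} if it contains neither $u$ nor $y^\ell$ as a subword.

\begin{Lemma}\label{lCount}
Substituting $u$ for $y$ maps the reduced words of degree $n$ injectively to words in $X$ of length $n$ that have no subword $u^\ell$.
\end{Lemma}

\begin{proof}
Let $z'$ be the image of a reduced word $z$. Its length equals the degree of $z$. Since $z$ has no subword $u$, every occurrence of $u$ in $z'$ meets one of the substituted copies of $u$. By Lemma \ref{lOverlap}, it coincides with that copy. Thus $z$ is recovered from $z'$ by replacing every occurrence of $u$ with $y$. For the same reason, a subword $u^\ell$ of $z'$ could only come from a subword $y^\ell$ of $z$.
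\end{proof}

\section{Cogrowth of subideals}\label{sCS}

\begin{proof}[Proof of Theorem \ref{t2}]
Every word $z\in W(Y)$ that is not reduced is the leading word of an element $f\in A(Y)$ with $\pi(f)\in AS$. Indeed, if $z=aub$, take $f=a(w-y)b$, so that $\pi(f)=0$. If $z=ay^\ell b$, then Lemma \ref{lBlocks} gives $y^\ell b=\bar f_1\cdots\bar f_r$, with $r\ge 1$ and all $f_j\in P_\ell$. In this case take $f=af_1\cdots f_r$. Its image lies in $AS$ because $\pi(f_r)\in S$.

So if $z$ is not reduced, then $\pi(z)$ is congruent modulo $AS$ to a linear combination of the images of smaller words. By rule (a), these words have degree at most $\deg z$. By induction on the order, the image of any word of degree $\le n$ lies, modulo $AS$, in the span of the images of the reduced words of degree $\le n$. Since $\pi$ fixes the words in $X$, the same is true for every element of $A^{(n)}$. By Lemma \ref{lPBW}, we have $L\cap AS=S$, and hence
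\begin{displaymath}
g_{L/S}(n)=\dim\,(L^{(n)}+AS)/AS\le\#\{\mbox{reduced words of degree}\le n\}.
\end{displaymath}
By Lemma \ref{lCount}, the right-hand side is at most the number of words in $X$ of length $\le n$ without the subword $u^\ell$.

Cut such a word into consecutive pieces of length $k=\ell d$ and a remainder of length less than $k$. There are at most $n/k$ pieces, and none of them equals $u^\ell$. So for each of the $n+1$ possible lengths there are at most $m^k(m^k-1)^{n/k}$ such words. This proves (\ref{eBound}). Since $(m^k-1)^{1/k}<m$, the cogrowth of $S$ is exponentially negligible.
\end{proof}

\section{An example}\label{sE}

Let $m=2$ and $x\in X$. Let $S_1$ be the ideal of $L$ generated by $x$, and let $S$ be the ideal of $S_1$ generated by $x$. Theorem \ref{t2} bounds $g_{L/S}(n)$ by the number of words of length $\le n$ in two letters without the subword $x^2$. The numbers of such words of each length satisfy the Fibonacci recurrence, so $g_{L/S}(n)=O(\tau^n)$, where $\tau=(1+\sqrt5)/2$. The exact computation in \cite[Section 6]{BO} gives $\lim\sqrt[n]{g_{L/S}(n)}=\tau$. In this case, therefore, the word count in Theorem \ref{t2} gives the true exponential rate.

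\begin{Remark}
Theorem \ref{t2} compares two numbers. It does not say that every Lyndon--Shirshov word containing $u^\ell$ is the leading word of an element of $S$, and this can fail. Let $X=\{x_1<x_2<x_3\}$, and define $S_1$ and $S$ as above with $x=x_2$. The elements of $S$ that are homogeneous of degree $2$ in $x_2$ lie in $[x_2,S_1]$, so all their words begin or end with $x_2$. Hence the Lyndon--Shirshov word $x_3x_2^2x_1$ occurs in no element of $S$. The additional letter avoids this obstacle: $y$ is smaller than $u$ by rule (b), yet it acts as the greatest letter in rule (c).
\end{Remark}

\end{document}
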